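\documentclass{amsart}
\usepackage{amssymb,latexsym}
\usepackage{amscd,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cok}{Coker}
\DeclareMathOperator{\Qco}{Qco}

\newcommand{\class}[1]{\mathcal{#1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sHom}{\mathcal{H}om}

\begin{document}

\title{The flat stable category of a scheme or ringed space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{abelian model structure, Gorenstein flat, quasi-coherent sheaf, ringed space}

\begin{abstract}
Let $X$ be a quasi-compact semi-separated scheme, not necessarily noetherian. We show that the Gorenstein flat sheaves are the cofibrant objects of an abelian model structure on the quasi-coherent sheaves on $X$. We prove the same for all sheaves of modules on an arbitrary scheme, and for modules over an arbitrary sheaf of rings on a locally paracompact Hausdorff space. The main step is the vanishing of certain derived inverse limits. We also show that no such theorem holds for all ringed spaces: on two locally ringed spaces, one spectral and one Hausdorff, the Gorenstein flat sheaves are not closed under extensions.
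\end{abstract}

\maketitle

\section{introduction}

A hereditary abelian model structure attaches to an abelian category a triangulated category, namely the stable category of its cofibrant-fibrant objects. In~\cite[Theorem~3.3]{gillespie-flat}, Gillespie built such a structure on the left modules over a right coherent ring. It is called the \textbf{Gorenstein flat model structure}, because the Gorenstein flat modules are cofibrant and the flat modules are trivially cofibrant. Projective objects play no part in its description. So it is a natural candidate for defining stable categories of sheaves, where projectives are usually missing.

Two extensions of Gillespie's theorem are closest to this paper. \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek removed the coherence hypothesis for modules over a ring; see~\cite[Corollary~4.12]{saroch-stovicek}. Christensen, Estrada and Thompson constructed the model structure for quasi-coherent sheaves on a semi-separated \emph{noetherian} scheme~\cite[Theorem~2.5]{cet}. Their argument uses products of flat modules and the structure theory of injective sheaves. The noetherian hypothesis remains in recent work such as~\cite[Theorem~4.2]{elmaaouy-ouberka}, although Estrada and Gillespie have removed it for the Gorenstein \emph{injective} model structure~\cite{estrada-gillespie}.

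Our first aim is Theorem~\ref{them-main}, which constructs the Gorenstein flat model structure with no noetherian, coherence or dimension hypothesis. It applies to quasi-coherent sheaves on every quasi-compact semi-separated scheme. Among quasi-compact quasi-separated schemes this is best possible (Corollary~\ref{cor-iff}). It also applies to all sheaves of modules on a ringed space $(X,\OO)$, with $\OO$ not necessarily commutative, under two hypotheses: $X$ is locally either spectral or paracompact Hausdorff, and the generization maps $\OO_x \to \OO_y$ are flat. These hold for every scheme. They hold for every sheaf of rings on a metrizable or locally compact Hausdorff space, and so for manifolds and complex analytic spaces. When $X$ is a point we recover the theorems of Gillespie and of \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek, neither of which is used in the proof.

Our second aim is to show that neither hypothesis on $(X,\OO)$ can be omitted. Since the model structure exists over every ring, one might expect it on every ringed space. Theorem~\ref{them-counter} gives two locally ringed spaces, with commutative artinian stalks, on which the Gorenstein flat sheaves are not even closed under extensions. Each satisfies one of the two hypotheses.

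As in~\cite{gillespie-flat}, the model structure comes from two cotorsion pairs with the same core, by the method of~\cite{gillespie-triples}. Here, however, the Gorenstein flat cotorsion pair is not available in advance. Section~\ref{sec-core} shows that both its existence and the equality of the cores are equivalent to a single vanishing condition. Section~\ref{sec-model} proves this condition, first on ultraparacompact spaces and then by descent. The counterexamples are in Section~\ref{sec-counter}. We start by fixing the terminology.

\section{preliminaries}\label{sec-prelims}

Rings are associative and unital. Complexes are indexed cohomologically, and $Z^nF$ is the kernel of $F^n \to F^{n+1}$.

\subsection{Cotorsion pairs and Hovey triples}
Let $\G$ be a Grothendieck category. Orthogonal classes are taken with respect to $\Ext^1$. A \textbf{cotorsion pair} is a pair $(\class{D},\class{E})$ with $\class{E} = \class{D}^\perp$ and $\class{D} = {}^\perp\class{E}$, and its \textbf{core} is $\class{D}\cap\class{E}$. It is \textbf{complete} if every object $M$ admits exact sequences $0 \to E \to D \to M \to 0$ and $0 \to M \to E' \to D' \to 0$ with $D,D' \in \class{D}$ and $E,E' \in \class{E}$. A complete pair is \textbf{hereditary} if $\class{D}$ is closed under kernels of epimorphisms. Equivalently, $\class{E}$ is closed under cokernels of monomorphisms~\cite[Section~1.1]{becker}.

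An object is \textbf{$\class{S}$-filtered} if it is the union of a continuous well-ordered chain of subobjects, starting at $0$, whose successive quotients are isomorphic to members of $\class{S}$. A class closed under extensions and direct limits is closed under filtrations and direct summands. So the following is a case of~\cite[Corollary~2.15]{saorin-stovicek}.

\begin{theorem}\label{them-complete}
Let $\class{D} \subseteq \G$ contain a generator and be closed under extensions and direct limits. Suppose there is a set $\class{S} \subseteq \class{D}$ such that every object of $\class{D}$ is $\class{S}$-filtered. Then $(\class{D},\class{D}^\perp)$ is a complete cotorsion pair.
\end{theorem}

Hovey~\cite{hovey} showed that an abelian model structure is determined by its classes of cofibrant, trivial and fibrant objects, which together form a \textbf{Hovey triple}. We obtain ours from the next result.

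\begin{theorem}[Gillespie~\cite{gillespie-triples}]\label{them-triples}
Suppose that the complete hereditary cotorsion pairs $(\class{Q},\class{R}')$ and $(\class{Q}',\class{R})$ have the same core, and that $\class{Q}' \subseteq \class{Q}$. Then there is a unique abelian model structure in which $\class{Q}$, $\class{R}$, $\class{Q}'$, $\class{R}'$ are the cofibrant, fibrant, trivially cofibrant and trivially fibrant objects. An object is trivial exactly when it is the cokernel of a monomorphism from an object of $\class{R}'$ to one of $\class{Q}'$, and exactly when it is the kernel of an epimorphism from an object of $\class{R}'$ to one of $\class{Q}'$.
\end{theorem}

\subsection{Gorenstein flat objects}\label{subsec-setting}
Let $\G$, $\G'$ and $\class{K}$ be Grothendieck categories, and let $\otimes : \G' \times \G \to \class{K}$ preserve colimits in each variable. An object of $\G$ or $\G'$ is \textbf{flat} if tensoring with it is exact. We always assume that $\G$ and $\G'$ have flat generators. There are two examples of interest.

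\begin{itemize}
\item Let $(X,\OO)$ be a ringed space. Take $\G = \OO$-Mod, the sheaves of left $\OO$-modules, with $\G'$ the right modules and $\class{K}$ the abelian sheaves. Flatness is tested on stalks. For $U$ open, write $M_U$ for the extension by zero of $M|_U$. Then $\bigoplus_U \OO_U$ is a flat generator. If $X$ is a point, we get the modules over a ring.
\item Let $X$ be a quasi-compact semi-separated scheme and $\class{A}$ a quasi-coherent $\OO_X$-algebra. Take $\G = \Qco(\class{A})$, the quasi-coherent left $\class{A}$-modules, with $\G'$ the right ones and $\class{K} = \Qco(X)$. There is a flat generator of $\Qco(X)$ by~\cite[Lemma~A.1]{efimov-positselski}, and tensoring it with $\class{A}$ gives flat generators of $\G$ and $\G'$.
\end{itemize}

The usual double complex shows that $\Tor_n(A,M)$ can be computed from a flat resolution of either variable. Hence it has long exact sequences and preserves direct limits in each variable, and $M$ is flat if and only if $\Tor_1(-,M) = 0$. So the class $\class{F}$ of flat objects of $\G$ is closed under extensions, kernels of epimorphisms and direct limits. Objects of $\class{C} = \class{F}^\perp$ are called \textbf{cotorsion}, and those of $\class{F} \cap \class{C}$ \textbf{flat cotorsion}.

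\begin{definition}
A \textbf{complete flat resolution} is an exact complex $F$ of flat objects of $\G$ such that $I \otimes F$ is exact for every injective $I \in \G'$. The cycles of such complexes are called \textbf{Gorenstein flat} and form the class $\class{GF}$. Objects of $\class{GC} = \class{GF}^\perp$ are called \textbf{Gorenstein cotorsion}.
\end{definition}

This agrees with the definitions in~\cite{gillespie-flat} and~\cite{cet}. Clearly $\class{F} \subseteq \class{GF}$.

Let $\class{T}$ be the class of all $M$ with $\Tor_n(I,M) = 0$ for all $n \geq 1$ and all injective $I$. It contains $\class{GF}$ and is closed under extensions, kernels of epimorphisms and direct limits. Call an exact sequence
$$0 \to M \to F^0 \to F^1 \to \cdots$$
a \textbf{good coresolution} if each $F^n$ is flat and each $Z^nF$, including $Z^0F = M$, is in $\class{T}$. Splicing with a flat resolution shows that $M$ is Gorenstein flat if and only if it has a good coresolution.

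\section{The core condition}\label{sec-core}

We work in the setting of Section~\ref{subsec-setting}. Say that $\G$ satisfies the \textbf{core condition} if $\class{F} \cap \class{C} \subseteq \class{GC}$. If $F$ is a complete flat resolution and $N$ is cotorsion, the cohomology groups of $\Hom(F,N)$ are the groups $\Ext^1(Z^nF,N)$. So, as in~\cite[Lemma~3.1]{gillespie-flat}, the core condition says that $\Hom(F,N)$ is exact for every complete flat resolution $F$ and every flat cotorsion $N$.

\begin{lemma}\label{lemma-filtration}
Let $\class{D}$ be the class of objects of a Grothendieck category that are annihilated by a given class of additive functors, each of which takes values in a Grothendieck category and preserves direct limits. Then there is a set $\class{S} \subseteq \class{D}$ such that every object of $\class{D}$ is $\class{S}$-filtered.
\end{lemma}

\begin{proof}
The category is locally $\lambda$-presentable for some $\lambda$. A $\lambda$-pure monomorphism $D' \to D$ is a direct limit of split monomorphisms~\cite[Proposition~2.30]{adamek-rosicky}. Each of our functors therefore keeps $0 \to D' \to D \to D/D' \to 0$ exact. So $D \in \class{D}$ implies $D', D/D' \in \class{D}$. By~\cite[Theorem~2.33]{adamek-rosicky} there is a cardinal $\gamma$ such that every nonzero object has a nonzero $\gamma$-presentable $\lambda$-pure subobject. Let $\class{S}$ represent the $\gamma$-presentable objects of $\class{D}$.

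Given $D \in \class{D}$, we build subobjects $D_\alpha$ with $D/D_\alpha \in \class{D}$, starting from $0$. If $D_\alpha \neq D$, let $D_{\alpha+1}/D_\alpha$ be a nonzero $\gamma$-presentable $\lambda$-pure subobject of $D/D_\alpha$. At limit ordinals take unions, using that $\class{D}$ is closed under direct limits. The chain reaches $D$, since $D$ has only a set of subobjects.
\end{proof}

Applying the lemma to the functors $\Tor_1(A,-)$, and then Theorem~\ref{them-complete}, we recover the familiar fact that $(\class{F},\class{C})$ is a complete hereditary cotorsion pair.

For modules, the consequences of condition (2) below were studied by Bennis~\cite{bennis} and by Yang and Liu~\cite{yang-liu}. The argument for (2)$\Rightarrow$(1) is adapted from~\cite[Proposition~4.1]{eip} and~\cite[Lemma~2.3]{cet}.

\begin{proposition}\label{prop-criterion}
The following conditions on $\G$ are equivalent.
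\begin{enumerate}
\item The core condition holds.
\item $\class{GF}$ is closed under extensions.
\item $(\class{GF},\class{GC})$ is a complete hereditary cotorsion pair with core $\class{F} \cap \class{C}$.
\end{enumerate}
They imply that $\class{GF}$ is closed under direct limits.
\end{proposition}

\begin{proof}
(3)$\Rightarrow$(2) is clear.

(2)$\Rightarrow$(1). Let $0 \to N \to Q \to G \to 0$ be exact with $N$ flat cotorsion and $G \in \class{GF}$. Then $Q \in \class{GF}$, so $Q$ embeds in a flat $F$ with $F/Q \in \class{GF}$. It follows that $F/N \in \class{T}$. Also $\Tor_2(-,F/N) = 0$, since $N$ and $F$ are flat. Embedding any $A \in \G'$ in an injective $I$, we get $\Tor_1(A,F/N) \subseteq \Tor_1(I,F/N) = 0$. So $F/N$ is flat. Thus $N \to F$ splits, and hence so does $N \to Q$.

(1)$\Rightarrow$(3). We first show that an object $M$ with a good coresolution $F$ also has a good coresolution $E$ with flat cotorsion terms. We construct exact sequences
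$$0 \to Z^nF \to M^n \to L^n \to 0$$
with $L^n$ flat, starting from $M^0 = M$. The pushout $P$ of $M^n \leftarrow Z^nF \to F^n$ is an extension of $L^n$ by $F^n$, so it is flat. Moreover $P/M^n \cong Z^{n+1}F$. Embed $P$ in a cotorsion object $E^n$ with flat cokernel $L^{n+1}$, and put $M^{n+1} = E^n/M^n$. This gives the next sequence. Each $E^n$ is flat and each $M^n$ is in $\class{T}$, as required.

Now let $M' \to E$ and $M'' \to F$ be good coresolutions, with $E$ termwise cotorsion. By (1), $\Ext^1(Z^nF,E^m) = 0$ for all $m,n \geq 0$. This has two consequences. First, the horseshoe construction applies to any exact sequence $0 \to M' \to M \to M'' \to 0$. It gives a coresolution of $M$ with terms $E^n \oplus F^n$, whose cycles are extensions of $Z^nF$ by $Z^nE$. So $\class{GF}$ is closed under extensions. Second, every map $M'' \to M'$ extends to a chain map $F \to E$.

For closure under direct limits it suffices to treat continuous well-ordered systems $(M_\alpha)$ in $\class{GF}$; see~\cite[1.6 and~1.7]{adamek-rosicky}. A direct limit of good coresolutions is good. So we can build a compatible system of good coresolutions of the $M_\alpha$, using the second consequence at successor ordinals and direct limits at limit ordinals. Its direct limit shows that $\varinjlim M_\alpha \in \class{GF}$.

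The complete flat resolutions are the complexes annihilated by the functors $H^n(-)$, $H^n(I \otimes -)$ and $F \mapsto \Tor_1(A,F^n)$, for $I$ injective and $A$ arbitrary. By Lemma~\ref{lemma-filtration} they are all filtered by some set $\class{S}$ of complete flat resolutions. The functor $Z^0$ preserves direct limits and short exact sequences of exact complexes. Hence every Gorenstein flat object is $Z^0\class{S}$-filtered, and $(\class{GF},\class{GC})$ is a complete cotorsion pair by Theorem~\ref{them-complete}.

Finally, let $M \in \class{GF}$ and embed it in a flat $F$ with $F/M \in \class{GF}$. If $M' \subseteq M$ and $M/M' \in \class{GF}$, then $F/M' \in \class{GF}$ and $M' \in \class{T}$. So $M'$ has a good coresolution, and the pair is hereditary. If $M \in \class{GC}$, then $M \to F$ splits and $M$ is flat cotorsion. Together with (1) this identifies the core.
\end{proof}

\section{The Gorenstein flat model structure}\label{sec-model}

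It remains to verify the core condition. We begin with ringed spaces, where the following lemma lets us replace a complex by a resolution of it.

\begin{lemma}\label{lemma-resolution}
Let $N$ be a cotorsion module on a ringed space $(X,\OO)$. Let $\cdots \to B_1 \to B_0 \to F$ be a complex of complexes of flat $\OO$-modules. Suppose that for every integer $q$ and every right $\OO$-module $A$ the two sequences
\begin{gather}
\cdots \to H^q(A \otimes B_1) \to H^q(A \otimes B_0) \to H^q(A \otimes F) \to 0, \label{eq-tensor}\\
0 \to H^q\Hom(B_0,N) \to H^q\Hom(B_1,N) \to \cdots \label{eq-hom}
\end{gather}
are exact. Then $\Hom(F,N)$ is exact.
\end{lemma}

\begin{proof}
Let $B$ be the direct sum total complex of the $B_p$, and let $C$ be the cone of $B \to F$. The filtration of $A \otimes C$ by $p$ is bounded below and exhaustive. The second page of its spectral sequence is zero by~\eqref{eq-tensor}, so $A \otimes C$ is exact. Taking $A = \OO$, we see that $C$ is an exact complex of flat modules. Each $\Tor_1(A,Z^nC)$ is a cohomology sheaf of $A \otimes C$, so the cycles of $C$ are flat. As $N$ is cotorsion, $\Hom(C,N)$ is exact. Thus $\Hom(F,N)$ is quasi-isomorphic to $\Hom(B,N)$.

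The latter is the product total complex of the $\Hom(B_p,N)$. Its filtration by $p$ is complete and exhaustive, and the second page of its spectral sequence is zero by~\eqref{eq-hom}. So it is exact, by the Eilenberg--Moore comparison theorem~\cite[Theorem~5.5.11]{weibel}.
\end{proof}

A Hausdorff space $Y$ is \textbf{ultraparacompact} if each open cover is refined by a partition of $Y$ into open sets. The clopen sets then form a basis, and $\Gamma(Y,-)$ is exact. Every Stone space is an example.

The next proposition is the main step. For a point, it is a theorem of \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite[Corollary~4.12]{saroch-stovicek}, obtained there by different methods. Step~1 of the proof is a sheaf version of a construction of Neeman~\cite[Section~4]{neeman}.

\begin{proposition}\label{prop-ultra}
Let $\OO$ be any sheaf of rings on an ultraparacompact space $Y$. Then $\OO$-Mod satisfies the core condition.
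\end{proposition}

\begin{proof}
Let $F$ be a complete flat resolution and $N$ a flat cotorsion module. By a \emph{bundle} we mean a module that is free of finite rank near each point. Finite presentation is also meant locally. Let $\class{J}$ be the category of chain maps $P \to F$, where $P$ is a complex of bundles with $P^n = 0$ for $n \ll 0$. Morphisms are chain maps over $F$. This category is essentially small.

\emph{Step 1. The category $\class{J}$ is filtered and $\varinjlim_{\class{J}} P = F$.}
Any map from a finitely presented module to a flat module factors through a bundle. Indeed, this holds on each stalk by Lazard's theorem, hence near each point, and the local factorizations glue along a partition of $Y$.

It follows that any chain map $Q \to F$, with $Q$ a complex of finitely presented modules and $Q^n = 0$ for $n \ll 0$, factors through an object of $\class{J}$. To see this, put $P^n = 0$ for $n \ll 0$, and suppose that $Q \to P \to F$ is constructed in degrees $\leq n$. The pushout of
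$$P^n/dP^{n-1} \leftarrow Q^n \to Q^{n+1}$$
is finitely presented and maps to $F^{n+1}$. Factoring this map through a bundle $P^{n+1}$ continues the construction.

Now $\class{J}$ has finite sums, and two morphisms $u,v : P \to P'$ are equalized by applying the above to $Q = \cok(u-v)$. So $\class{J}$ is filtered. For $V$ clopen, a section over $V$ of the $n$th term of a complex is the same as a chain map from the complex of bundles $D = (\OO_V \xrightarrow{1} \OO_V)$ in degrees $n,n+1$. Hence $\varinjlim P \to F$ is surjective on stalks. A germ of $P^n$ that vanishes in $F^n$ is represented by such a map $D \to P$ whose composite to $F$ is zero. Taking $Q = \cok(D \to P)$ shows that the germ vanishes in $\varinjlim P$.

\emph{Step 2. For each $P \in \class{J}$ and each $n$, some morphism $P \to P'$ in $\class{J}$ induces the zero map $H^{-n}\Hom(P',N) \to H^{-n}\Hom(P,N)$.}
Write $P^* = \sHom(P,\OO)$, a complex of right modules. Embed the cokernel of $(P^{n+1})^* \to (P^n)^*$ in an injective right module $I$, and let $\iota : (P^n)^* \to I$ be the resulting map. Under the isomorphism $\sHom(P^*,I) \cong I \otimes P$, it is a global cocycle of degree $n$.

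By Step~1, the direct limit over $\class{J}$ of the complexes $I \otimes P'$ is the exact complex $I \otimes F$. So for each $y \in Y$ there is a morphism $P \to P_y$ in $\class{J}$ such that the image of $\iota$ in $I \otimes P_y$ is the coboundary of a section on some neighborhood $V_y$ of $y$. Fix $m \leq n-1$ with $P^i = 0$ for $i < m$. Replacing $P_y$ by its subcomplex of terms of degree $\geq m$, we may assume $P_y^i = 0$ for all $i < m$ and all $y$. Now glue along a partition refining $\{V_y\}$. We get a morphism $P \to P'$ in $\class{J}$ under which $\iota$ becomes the coboundary of a global section.

This means that the composite $(P'^{\,n})^* \to (P^n)^* \to I$ factors through the differential $(P'^{\,n})^* \to (P'^{\,n-1})^*$. So the cycles in $(P'^{\,n})^*$ map into $\ker\iota$, which is the sheaf of boundaries in $(P^n)^*$. That is, $H^{-n}(P'^{\,*}) \to H^{-n}(P^*)$ is zero. Since $N$ is flat and $\Gamma(Y,-)$ is exact, there is a natural isomorphism
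$$H^{-n}\Hom(P,N) = H^{-n}\Gamma(Y,P^* \otimes N) \cong \Gamma(Y,H^{-n}(P^*) \otimes N),$$
and Step~2 follows.

\emph{Step 3. $\Hom(F,N)$ is exact.}
Choose a directed poset $J$ with a cofinal functor $j \mapsto P_j$ to $\class{J}$~\cite[Theorem~1.5]{adamek-rosicky}. We may assume that each element of $J$ has finitely many predecessors, by passing to the poset of finite subsets of $J$ that have a greatest element. We apply Lemma~\ref{lemma-resolution} to the bar complex
$$B_p = \bigoplus_{j_0 \leq \cdots \leq j_p} P_{j_0}.$$
The sequence~\eqref{eq-tensor} is the augmented bar complex of the direct system $H^q(A \otimes P_j)$. It is exact because direct limits are exact.

Fix $q$ and put $H_j = H^q\Hom(P_j,N)$. Then~\eqref{eq-hom} is the standard complex, with terms $\prod_{j_0 \leq \cdots \leq j_p} H_{j_0}$, that computes the derived inverse limits of $(H_j)$. By Step~2 and cofinality, each $j$ admits $j' \geq j$ with $H_{j'} \to H_j$ zero. It is well known that all derived limits of such a system vanish, and we recall the reason. By induction on the number of predecessors, choose an order-preserving $\varphi : J \to J$ with $\varphi j \geq j$ and $H_{\varphi j} \to H_j$ zero. The prism operator
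$$(hc)(j_0,\dots,j_{p-1}) = \sum_{i=0}^{p-1} (-1)^i\, c(j_0,\dots,j_i,\varphi j_i,\dots,\varphi j_{p-1})$$
is a homotopy from the identity to the chain map whose value on $c$ at $(j_0,\dots,j_p)$ is the image of $c(\varphi j_0,\dots,\varphi j_p)$ in $H_{j_0}$. That chain map is zero. So~\eqref{eq-hom} is exact, and the lemma applies.
\end{proof}

Two further lemmas move the core condition from one category to another.

\begin{lemma}\label{lemma-local}
If the core condition holds on a ringed space $(X,\OO)$, then it holds on every open subspace. If it holds on each member of an open cover $\{U_i\}$, then it holds on $X$.
\end{lemma}

\begin{proof}
Let $j : U \to X$ be an open inclusion. Restriction and its left adjoint $j_!$ are exact and preserve flatness. So restriction preserves injective modules and cotorsion modules. We have $A \otimes j_!M \cong j_!(A|_U \otimes M)$, and an injective $I$ on $U$ is the restriction of the injective $j_*I$. Hence both $j_!$ and restriction preserve complete flat resolutions.

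Assume the condition on $X$. Let $F$ be a complete flat resolution on $U$, and $N$ a flat cotorsion module on $U$. Embed $j_!N$ in a flat cotorsion $E$ with flat cokernel. The embedding splits over $U$. So $\Hom(F,N)$ is a summand of the exact complex $\Hom(F,E|_U) \cong \Hom(j_!F,E)$.

For the second statement, take such $F$ and $N$ on $X$, and apply Lemma~\ref{lemma-resolution} to the \v{C}ech complex
$$B_p = \bigoplus_{(i_0,\dots,i_p)} F_{U_{i_0} \cap \cdots \cap U_{i_p}}.$$
On the stalk at $x$, any index $i$ with $x \in U_i$ gives a contraction of~\eqref{eq-tensor}. The complex $\Hom(B_p,N)$ is a product of complexes $\Hom(F|_U,N|_U)$, with $U$ open in some $U_i$. These are exact by the first statement, so all terms of~\eqref{eq-hom} vanish.
\end{proof}

\begin{lemma}\label{lemma-descent}
Let $\G$ and $\class{H}$ be as in Section~\ref{subsec-setting}, and let $f^* : \G \to \class{H}$ have a right adjoint $f_*$. Assume the following.
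\begin{enumerate}
\item Both functors are exact and preserve flat objects.
\item For flat $N$, the unit $N \to f_*f^*N$ is a monomorphism with flat cokernel.
\item $f^*$ preserves complete flat resolutions.
\end{enumerate}
If $\class{H}$ satisfies the core condition, then so does $\G$.
\end{lemma}

\begin{proof}
Let $N \in \G$ be flat cotorsion. Choose an exact sequence $0 \to f^*N \to E \to L \to 0$ with $E$ flat cotorsion and $L$ flat. The composite $N \to f_*f^*N \to f_*E$ is a monomorphism. Its cokernel is an extension of $f_*L$ by the cokernel of the unit, so it is flat. Hence $N$ is a summand of $f_*E$. For a complete flat resolution $F$, the complex $\Hom(F,N)$ is then a summand of the exact complex $\Hom(F,f_*E) \cong \Hom(f^*F,E)$.
\end{proof}

A point $y$ is a \textbf{generization} of $x$ if it lies in every neighborhood of $x$. On a ringed space there is then a ring map $\OO_x \to \OO_y$. We say that $(X,\OO)$ has \textbf{flat generization maps} if $\OO_y$ is always flat as a left $\OO_x$-module. On a Hausdorff space this is automatic. On a scheme it holds because the maps are localizations. Recall also that a space is \textbf{spectral} if it is homeomorphic to the spectrum of a commutative ring, or equivalently to an inverse limit of finite $T_0$ spaces.

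\begin{theorem}\label{them-main}
Let $\G$ be one of the following categories.
\begin{enumerate}
\item[(a)] $\Qco(\class{A})$, where $\class{A}$ is a quasi-coherent algebra on a quasi-compact semi-separated scheme $X$. In particular, $\G$ may be $\Qco(X)$.
\item[(b)] $\OO$-Mod, where $(X,\OO)$ has flat generization maps and each point has a neighborhood that is spectral or paracompact Hausdorff. In particular, $(X,\OO)$ may be any scheme, or any ringed space with $X$ metrizable or locally compact Hausdorff.
\end{enumerate}
Then $\class{GF}$ is closed under extensions and direct limits, and $\G$ has a unique hereditary abelian model structure, the \textbf{Gorenstein flat model structure}, in which:
\begin{itemize}
\item cofibrant means Gorenstein flat, and trivially cofibrant means flat;
\item fibrant means cotorsion, and trivially fibrant means Gorenstein cotorsion.
\end{itemize}
The trivial objects are the cokernels of monomorphisms $C \to F$ with $C \in \class{GC}$ and $F \in \class{F}$. They are also the kernels of epimorphisms of this form.
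\end{theorem}

\begin{proof}
By Proposition~\ref{prop-criterion} and Theorem~\ref{them-triples}, it is enough to prove the core condition. In each case we use Lemma~\ref{lemma-descent}.

(a) Let $f : U \to X$ be a faithfully flat morphism from an affine scheme, for instance the disjoint union of a finite affine open cover. Since $X$ is semi-separated, $f$ is affine. Let $\class{H} = \Qco(f^*\class{A})$. This is the category of modules over a ring, so it satisfies the core condition by Proposition~\ref{prop-ultra} for a point. Both $f^*$ and $f_*$ are exact and faithful, and there are projection formulas
$$A \otimes f_*M \cong f_*(f^*A \otimes M), \qquad f_*B \otimes N \cong f_*(B \otimes f^*N).$$
The first shows that $f_*$ preserves flatness, and the second that $f^*$ does. Tensoring the unit of $N$ with $A$ gives the unit of $A \otimes N$, which is a monomorphism because $f^*$ is faithful. When $N$ is flat, so is $f_*f^*N$, and hence $\Tor_1(A,f_*f^*N/N) = 0$ for all $A$. This gives (1) and (2). If $I$ is an injective right $f^*\class{A}$-module, then $f_*I$ is injective. So the second formula gives (3); compare~\cite{cei}.

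(b) By Lemma~\ref{lemma-local} we may assume that $X$ itself is spectral or paracompact Hausdorff. We claim that there is a continuous surjection $\pi : Y \to X$, with $Y$ ultraparacompact, such that for each $x \in X$ the set
$$Y_x = \{\, y \in Y \mid \pi(y) \text{ is a generization of } x \,\}$$
is compact and the sets $\pi^{-1}(U)$, for $U \ni x$ open, are cofinal among its neighborhoods.

If $X$ is spectral, let $Y$ be $X$ with the constructible topology. This is a Stone space, and $Y_x$ is the directed intersection of the clopen sets $\pi^{-1}(U)$ with $U \ni x$ quasi-compact open. The claim follows by compactness.

If $X$ is paracompact Hausdorff, let $Y$ be its absolute~\cite[Chapter~6]{porter-woods}. This is a regular Hausdorff space in which closures of open sets are open, with a closed continuous surjection $\pi : Y \to X$ having compact fibers. So $Y_x = \pi^{-1}(x)$ has the stated properties. The existence of such a map also makes $Y$ paracompact~\cite[Theorem~5.1.35]{engelking}. Any open cover of $Y$ is therefore refined by the closures of the members of a locally finite open cover. These closures form a locally finite clopen cover. Well-ordering it and removing from each member the union of its predecessors gives a partition into open sets. This proves the claim.

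Take $\class{H} = \pi^{-1}\OO$-Mod, which satisfies the core condition by Proposition~\ref{prop-ultra}, and consider the adjoint pair $(\pi^{-1},\pi_*)$. The functor $\pi^{-1}$ is exact and preserves flatness. Sections over a compact subset of a Hausdorff space are the direct limit of sections over its neighborhoods~\cite[Proposition~2.5.1]{kashiwara-schapira}, so
$$(\pi_*M)_x \cong \Gamma(Y_x,M).$$
As $Y_x$ is a Stone space, $\Gamma(Y_x,-)$ is exact and preserves direct sums. Thus $\pi_*$ is exact, and for each right $\OO_x$-module $A$ we have
$$A \otimes_{\OO_x} \Gamma(Y_x,M) \cong \Gamma(Y_x, A \otimes_{\OO_x} M|_{Y_x}).$$
If $M$ is flat, then its stalks on $Y_x$ are flat over $\OO_x$, because the generization maps are flat. The right side is then exact in $A$, so $\pi_*M$ is flat. This proves (1).

The unit $N_x \to \Gamma(Y_x,\pi^{-1}N)$ has a left inverse, given by taking the germ at any point over $x$. This proves (2).

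For (3), let $F$ be a complete flat resolution on $X$ and $I$ an injective right $\pi^{-1}\OO$-module. Let $y \in Y$ and $x = \pi(y)$. Since $\pi_*I$ is injective, $\Gamma(Y_x,I) \otimes_{\OO_x} F_x$ is exact. The stalk $I_y$ is the direct limit of the summands $\Gamma(V,I)$ of $\Gamma(Y_x,I)$, where $V$ runs through the clopen neighborhoods of $y$ in $Y_x$. Hence $(I \otimes \pi^{-1}F)_y = I_y \otimes_{\OO_x} F_x$ is exact.
\end{proof}

The homotopy category has the same description as in~\cite[Corollary~3.4]{gillespie-flat}.

\begin{corollary}\label{cor-Frobenius}
For $\G$ as in Theorem~\ref{them-main}, the exact category $\class{GF} \cap \class{C}$ is Frobenius, with $\class{F} \cap \class{C}$ as its class of projective-injective objects. Its stable category is triangle equivalent to the homotopy category of the Gorenstein flat model structure.
\end{corollary}

\begin{proof}
The corresponding statement holds for the cofibrant-fibrant objects and the core of any hereditary abelian model structure~\cite[Sections~4 and~5]{gillespie-exact}.
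\end{proof}

\begin{corollary}\label{cor-iff}
Let $X$ be a quasi-compact quasi-separated scheme. Then $\Qco(X)$ has an abelian model structure with the Gorenstein flat sheaves as cofibrant objects and the flat sheaves as trivially cofibrant objects if and only if $X$ is semi-separated.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{them-main}. Conversely, in an abelian model structure every object is a quotient of a trivially cofibrant one. So $\Qco(X)$ has a flat generator, and this forces $X$ to be semi-separated by the theorem of Sl\'avik and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{slavik-stovicek}.
\end{proof}

The cofibrant quasi-coherent sheaves can be recognized locally. This was known for noetherian schemes~\cite[Theorem~1.6]{cet}, and we follow the pattern of that proof. For affine $X$, the next result also removes the coherence hypothesis from the faithfully flat descent statement~\cite[Proposition~1.4(b)]{cet}, which rests on~\cite{ckl}.

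\begin{corollary}\label{cor-local}
Let $X$ be a quasi-compact semi-separated scheme, and let $f : U \to X$ be faithfully flat with $U$ affine. Then $M \in \Qco(X)$ is Gorenstein flat if and only if $f^*M$ is. In particular, Gorenstein flatness can be tested on any finite affine open cover.
\end{corollary}

\begin{proof}
We saw in the proof of Theorem~\ref{them-main} that $f^*$ preserves complete flat resolutions. Conversely, suppose that $f^*M$ is Gorenstein flat. Every injective on $X$ embeds in, and so is a summand of, some $f_*I$ with $I$ injective. Since $\Tor_n(f_*I,M) \cong f_*\Tor_n(I,f^*M)$, we have $M \in \class{T}$.

Embed $f^*M$ in a flat $E$ with Gorenstein flat cokernel $G$. The adjoint map $M \to f_*E$ is a monomorphism into a flat sheaf. Let $M'$ be its cokernel. The counit $f^*f_*E \to E$ is an epimorphism between flat objects, so its kernel $K$ is flat. The snake lemma gives an exact sequence $0 \to K \to f^*M' \to G \to 0$. Hence $f^*M'$ is Gorenstein flat, and repeating the construction yields a good coresolution of $M$.
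\end{proof}

\section{Two ringed spaces without the model structure}\label{sec-counter}

We now show that both hypotheses in Theorem~\ref{them-main}(b) are needed. The algebraic input is an example of Jorgensen and \c{S}ega~\cite{jorgensen-sega}, over a ring due to Gasharov and Peeva. Let
$$\Lambda = \mathbb{Q}[x_1,x_2,x_3,x_4]/(x_1^2,\ x_2^2,\ x_3^2,\ x_4^2,\ x_3x_4,\ 2x_1x_3 + x_2x_3,\ x_1x_4 + x_2x_4),$$
and let $T$ be the complex with
$$T^n = \Lambda^2, \qquad d^n = \begin{pmatrix} x_1 & 2^{-n}x_3 \\ x_4 & x_2 \end{pmatrix}.$$
Both $T$ and $T^* = \Hom_\Lambda(T,\Lambda)$ are exact~\cite[Lemma~2.2]{jorgensen-sega}. For $r \geq 1$, let $S_r = \mathbb{Q}[\varepsilon]/(\varepsilon^2)$, viewed as a quotient $\Lambda/\mathfrak{a}_r$ through $x_1,x_2,x_4 \mapsto \varepsilon$ and $x_3 \mapsto 2^r\varepsilon$. Over $S_r$, the map $d^n$ and its transpose have $\mathbb{Q}$-rank $2$ for $n \neq r$, and $\mathbb{Q}$-rank $1$ for $n = r$. Therefore
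\begin{equation}\label{eq-gap}
H^n(S_r \otimes_\Lambda T) \neq 0 \iff n \in \{r,r+1\} \iff H^{-n}(T^* \otimes_\Lambda S_r) \neq 0.
\end{equation}
Note also that flat $S_r$-modules and injective $S_r$-modules are free.

The cohomology in~\eqref{eq-gap} leaves every bounded range of degrees as $r$ grows. Our plan is to bring it back to degree $0$ by means of $r$th sheaf cohomology.

Let $\Omega = D \cup \{*\}$ be one of the following spaces. In both, $D$ is open and discrete.
\begin{enumerate}
\item[(i)] The Sierpi\'nski space, with $D$ its open point.
\item[(ii)] The one-point compactification of a discrete set $D$ of cardinality $\aleph_\omega$.
\end{enumerate}
Put $X_r = \Omega^{r+1} \setminus \{(*,\dots,*)\}$, and let $C_r = D^{r+1}$, an open discrete subset. Let
$$X = \{\infty\} \cup \coprod_{r \geq 1} X_r,$$
where each $X_r$ is an open subspace and the sets $V_m = \{\infty\} \cup \bigcup_{r \geq m} X_r$ are the basic neighborhoods of $\infty$. In case (i), $X$ is countable. It is also spectral, being the inverse limit of the finite $T_0$ spaces obtained by collapsing the $V_m$ to a point. In case (ii), $X$ is Hausdorff.

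Let $\OO$ be the quotient of the constant sheaf $\Lambda$ by the ideal $\bigoplus_r (\mathfrak{a}_r)_{C_r}$. Its stalk is $S_r$ at the points of $C_r$, and $\Lambda$ at all other points.

\begin{lemma}\label{lemma-cech}
Let $N$ be a flat and flasque $\OO$-module whose stalks are all nonzero. Then $H^0\Hom_\Lambda(T,N(X_r)) \neq 0$ for every $r \geq 1$.
\end{lemma}

\begin{proof}
Let $\class{H}^q$ be the restriction to $X_r$ of the sheaf $H^q(T^* \otimes_\Lambda N)$. Its stalks vanish outside $C_r$, since there $N_x$ is flat over $\Lambda$. By~\eqref{eq-gap}, its stalks on $C_r$ are nonzero exactly when $q \in \{-r,-r-1\}$.

Cover $X_r$ by the open sets $U_i = \{z \mid z_i \in D\}$, for $0 \leq i \leq r$. An intersection of some of them is a disjoint union of copies of a finite power of $\Omega$. In case (i) such a power has a point whose only neighborhood is the whole space, and in case (ii) it is a Stone space. So taking sections over any of these intersections is exact.

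As $N$ is flasque, the alternating \v{C}ech complex
$$0 \to N(X_r) \to \check{C}^0(N) \to \cdots \to \check{C}^r(N) \to 0$$
is exact. Applying $\Hom_\Lambda(T,-)$ gives a spectral sequence with finitely many columns,
$$E_1^{p,q} = \check{C}^p(\class{H}^q) \Longrightarrow H^{p+q}\Hom_\Lambda(T,N(X_r)).$$
It is concentrated in $p \leq r$ and $q \leq -r$. Its corner term gives
$$H^0\Hom_\Lambda(T,N(X_r)) \cong \cok\Bigl(\,\bigoplus_{i=0}^r \class{H}^{-r}(W_i) \to \class{H}^{-r}(C_r)\Bigr), \qquad W_i = \bigcap_{j \neq i} U_j.$$

Since $C_r$ is discrete, some $s \in \class{H}^{-r}(C_r)$ has support all of $C_r$. Suppose that $s$ vanishes in the cokernel. Then $C_r = E_0 \cup \cdots \cup E_r$, where $E_i \subseteq C_r$ is the support of a section over $W_i$, and so is closed in $W_i$. In case (i) this forces every $E_i$ to be empty, a contradiction. In case (ii) it forces $E_i$ to meet each line parallel to the $i$th axis in a finite set. Kuratowski's theorem~\cite{kuratowski} says that $D^{r+1}$ is a union of $r+1$ such sets only if $|D| < \aleph_r$. This is again a contradiction.
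\end{proof}

\begin{theorem}\label{them-counter}
On each of the two locally ringed spaces $(X,\OO)$ above, the Gorenstein flat $\OO$-modules are not closed under extensions. Hence they are not the cofibrant objects of any abelian model structure on $\OO$-Mod.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop-criterion}, it suffices to show that the core condition fails. Let $F$ be the skyscraper complex with stalk $T$ at the closed point $\infty$. It is an exact complex of flat modules.

We check that $F$ is a complete flat resolution. Every injective module is a summand of a module $I$ with $I(U) = \prod_{x \in U} J_x$, where each $J_x$ is an injective $\OO_x$-module. Fix $n$. If $\OO_x = \Lambda$, then $J_x \otimes_\Lambda T \cong \Hom_\Lambda(T^*,J_x)$ is exact. If $x \in C_r$ and $r > n$, then $H^n(J_x \otimes_\Lambda T) = 0$ by~\eqref{eq-gap}. The terms of $T$ are finite free, so $H^n(I(V_m) \otimes_\Lambda T) = 0$ for all $m > n$. In the direct limit we get $H^n(I_\infty \otimes_\Lambda T) = 0$. Thus $I \otimes F$ is exact.

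Now embed $\OO$ in a cotorsion module $N$ with flat cokernel. Then $N$ is flat cotorsion and its stalks are nonzero. It is flasque, because each inclusion $\OO_U \to \OO$ has flat cokernel. Let $K$ be the $\Lambda$-module of sections of $N$ supported at $\infty$, so that $\Hom(F,N) = \Hom_\Lambda(T,K)$. Taking the direct limit of the surjections $N(V_m) \to N(V_m \setminus \{\infty\})$ gives an exact sequence
$$0 \to K \to N_\infty \to \varinjlim_m \prod_{r \geq m} N(X_r) \to 0.$$
The complex $\Hom_\Lambda(T,N_\infty) \cong T^* \otimes_\Lambda N_\infty$ is exact. Hence
$$H^1\Hom(F,N) \cong \varinjlim_m \prod_{r \geq m} H^0\Hom_\Lambda(T,N(X_r)),$$
which is nonzero by Lemma~\ref{lemma-cech}.
\end{proof}

The first space is spectral, but its generization maps $\Lambda \to S_r$ are not flat. The second has flat generization maps, and is locally compact Hausdorff away from the single point $\infty$. Both examples depend on sheaf cohomology in arbitrarily high degrees. We do not know whether flatness of the generization maps can be dropped from Theorem~\ref{them-main} for spectral spaces of finite Krull dimension.

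\end{document}
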